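\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\IO}{\mathrm{IO}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of finite generation of abelianizations]{A short proof that the Johnson kernel and the commutator subgroups of $\IA_n$ and $\IO_n$ have finitely generated abelianizations}
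\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K_g^b$ be the Johnson kernel of a surface of genus $g\ge3$ with $b\le1$ boundary components, and let $\IA_n$ and $\IO_n$, where $n\ge3$, be the Torelli subgroups of $\Aut(F_n)$ and $\Out(F_n)$. Gaifullin proved that $(\K_g^b)^{\ab}$ and $[\IO_n,\IO_n]^{\ab}$ are finitely generated. We give a shorter proof of both theorems, which needs neither algebraic groups nor their representation theory. It rests on one observation: in a finitely generated $\Z[\Z^r]$-module, only finitely many subgroups of $\Z^r$ are maximal among the stabilizers of nonzero elements. The same proof shows that $[\IA_3,\IA_3]^{\ab}$ is finitely generated, a case that Gaifullin left open.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G^{\ab}=G/[G,G]$ and $(x,y)=xyx^{-1}y^{-1}$. For an additively written abelian group~$A$, we put $A_\Q=A\otimes\Q$ and let $e_a$ stand for $a\in A$ regarded as an element of the group ring~$\Z A$.

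\subsection{Johnson kernel}
Let $\Sigma_g^b$ be the compact connected oriented surface with genus~$g$ and $b\in\{0,1\}$ boundary circles. Its mapping class group $\Mod(\Sigma_g^b)$ has normal subgroups $\K_g^b\subset\I_g^b$. The \textit{Torelli group}~$\I_g^b$ consists of the classes that induce the identity on $H_1(\Sigma_g^b,\Z)$, and the \textit{Johnson kernel}~$\K_g^b$ is generated by the Dehn twists about separating curves.

McCullough and Miller~\cite{MM86} showed that $\K_2^0=\I_2^0$ is not finitely generated. In higher genus, Dimca and Papadima~\cite{DP13} proved that $H_1(\K_g^0,\Q)$ has finite dimension for $g\ge4$. Finite generation of $\K_g^b$ itself was then obtained by Ershov and He~\cite{EH18} for $g\ge12$, and by Church, Ershov, and Putman~\cite{CEP22} for $g\ge4$. Genus~$3$ was first reached in the following theorem of Gaifullin~\cite{Gai25}, for which we give a new proof.

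\begin{thm}\label{thm_K}
The group $(\K_g^b)^{\ab}$ is finitely generated for all $g\ge3$ and $b\in\{0,1\}$.
\end{thm}

\subsection{Automorphisms of free groups}
Let $F_n$ be the free group of rank~$n$. Write $\IA_n$ for the kernel of $\Aut(F_n)\to\GL_n(\Z)$ and $\IO_n$ for the image of $\IA_n$ in $\Out(F_n)$. Here the commutator subgroups take the place of the Johnson kernel. For $n\ge4$, Papadima and Suciu~\cite{PS12} showed that $H_1([\IO_n,\IO_n],\Q)$ has finite dimension, and Ershov and He~\cite{EH18} showed that $[\IA_n,\IA_n]$ is finitely generated.

\begin{thm}\label{thm_IA}
The groups $[\IA_n,\IA_n]^{\ab}$ and $[\IO_n,\IO_n]^{\ab}$ are finitely generated for all $n\ge3$.
\end{thm}

The assertion about $\IO_n$ is the second main theorem of~\cite{Gai25}. The assertion about $\IA_3$ answers a question from \cite[Section~15]{Gai25} and, to our knowledge, is new.

\subsection{Method and a general result}
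Let $K\subset T$ be normal subgroups of a group~$\Gamma$. Let $\tau$ be the projection of $T$ onto $A=T/K$, and let $\Gamma$ act on $A$ by conjugation. We make two assumptions:
\begin{itemize}
\item[(i)] $T$ is finitely generated and $A$ is free abelian;
\item[(ii)] the image of $\Gamma$ in $\GL(A)$ is generated by unipotent operators.
\end{itemize}

\begin{defin}
A subset $Y\subset T$ is \textit{spanning} if no proper $\Gamma$-invariant subspace of~$A_\Q$ contains~$\tau(Y)$.
\end{defin}

\begin{thm}\label{thm_gen}
Under assumptions \textup{(i)} and \textup{(ii)}, $\Gamma$ has a normal subgroup~$N$ with $[K,K]\subset N\subset K$ such that
\begin{enumerate}
\item $N/[K,K]$ is finitely generated;
\item for every spanning set~$Y$, the centralizer of the image of~$Y$ in $T/N$ meets $K/N$ trivially. In particular, this centralizer embeds in~$A$, so it is abelian.
\end{enumerate}
\end{thm}

In both applications, a few evident pairs of commuting elements force $N=K$.

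Let us compare this with the proof in~\cite{Gai25}. There a criterion for finite generation is established by a double induction. Its hypothesis is verified through a subgroup displacement property, which comes from the Zariski density of $\Sp_{2g}(\Z)$ or $\SL_n(\Z)$ and from the decomposition of $A\otimes\mathbb{C}$ into irreducible representations. The decomposition differs for $b=0$ and $b=1$. For $\IO_n$, one also needs an annihilator for the commutator of each pair of Magnus generators, and these are found by commutator calculus and a case analysis. All these steps disappear below. Theorem~\ref{thm_gen} uses only Hilbert's basis theorem and linear algebra, and Theorem~\ref{thm_K} follows from it in one paragraph, for both values of~$b$ at once. Apart from a second and much longer argument for $b=0$ in~\cite{Gai25}, we know of no other proof in genus~$3$. Pshenichnyi's extension~\cite{Psh26} to $[\I_3^b,\I_3^b]^{\ab}$ relies on Gaifullin's criterion and displacement property.

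\begin{remark}
Several ideas are borrowed. From~\cite{Gai25} we take the setting $K\subset T\subset\Gamma$, the use of products of elements $e_a-1$, and the observation that each separating twist commutes with a bounding pair map. The commutation of left and right multiplications in Section~\ref{section_IA} goes back to Chein~\cite{Che69} and is also used in~\cite{Gai25}. Arguments that pass along chains of commuting generators occur in \cite{EH18,CEP22,Gai25}. Lemma~\ref{lem_finite} is an elementary relative of the finiteness of the set of associated primes, and its proof is the usual one for the independence of eigenspaces. Our use of it resembles the way in which Dimca and Papadima~\cite{DP13} let an arithmetic group permute the finitely many components of a characteristic variety.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{section_gen} is devoted to Theorem~\ref{thm_gen}. Section~\ref{section_prelim} lists the classical facts that we quote. Theorems~\ref{thm_K} and~\ref{thm_IA} are deduced in Sections~\ref{section_K} and~\ref{section_IA}, and Section~\ref{section_remarks} records two by-products. No result of~\cite{Gai25} is used in the proofs.

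\section{Proof of the general result}\label{section_gen}

Let $A$ be a finitely generated abelian group and $M$ a finitely generated $\Z A$-module. By Hilbert's basis theorem, $M$ is Noetherian. For a subgroup $B\subset A$, the elements fixed by~$B$ form a submodule~$M^B$. Call $B$ a \textit{maximal stabilizer} for~$M$ if it is maximal among the subgroups with $M^B\ne0$. Ascending chains of subgroups of~$A$ terminate, so the stabilizer of any nonzero element of~$M$ lies in a maximal stabilizer.

\begin{lem}\label{lem_finite}
There are only finitely many maximal stabilizers for~$M$.
\end{lem}

\begin{proof}
Suppose that $B_1,B_2,\ldots$ is an infinite sequence of distinct maximal stabilizers. Fix~$k$, and choose $a_i\in B_i\setminus B_k$ for each $i<k$. The operator $e_{a_i}-1$ is zero on~$M^{B_i}$, and it is injective on~$M^{B_k}$ by the maximality of~$B_k$. Hence $\prod_{i<k}(e_{a_i}-1)$ is zero on $M^{B_1}+\cdots+M^{B_{k-1}}$ but not on~$M^{B_k}$. So the submodules $M^{B_1}+\cdots+M^{B_k}$ increase strictly with~$k$, which is impossible in a Noetherian module.
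\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_gen}]
Conjugation makes $K^{\ab}$ a $\Z A$-module with an action of~$\Gamma$ such that $f(e_ax)=e_{f(a)}f(x)$ for $f\in\Gamma$. Since $T$ is finitely generated and $A$ is finitely presented, $K$ is the normal closure in~$T$ of a finite set. So the module $K^{\ab}$ is finitely generated, hence Noetherian. Among its submodules that are finitely generated as abelian groups there is therefore a maximal one. This submodule contains all the others, so it is $\Gamma$-invariant. Let $N$ be its preimage in~$K$. Then $N$ is normal in~$\Gamma$ and (1) holds.

Put $M=K/N$, and let $B$ be a maximal stabilizer for~$M$. We claim that $B_\Q$ is a proper $\Gamma$-invariant subspace of~$A_\Q$.

If $B_\Q=A_\Q$, then a nonzero element of~$M^B$ has a finite $A$-orbit. It therefore generates a submodule that is finitely generated as an abelian group, contrary to the maximality of~$N$. So $B_\Q$ is proper.

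Let $t\in\Gamma$ act unipotently on~$A$. Since $t$ permutes the maximal stabilizers, Lemma~\ref{lem_finite} gives $t^mB=B$ for some $m\ge1$. For $v\in B_\Q$, the image of $t^kv=\sum_j\binom kj(t-1)^jv$ in $A_\Q/B_\Q$ is a polynomial in~$k$. It vanishes for $k=m,2m,\ldots$, hence also for $k=1$. Thus $tB_\Q=B_\Q$, and the claim follows from~(ii).

Finally, if a nontrivial element of $K/N$ commutes with the image of a set $Y\subset T$, then $\tau(Y)$ lies in a maximal stabilizer. By the claim, $Y$ is not spanning. This proves~(2).
\end{proof}

\section{Classical facts on Johnson homomorphisms}\label{section_prelim}

\subsection{Mapping class groups}
Let $g\ge3$, $b\in\{0,1\}$, and $H=H_1(\Sigma_g^b,\Z)$. The group $\Mod(\Sigma_g^b)$ is generated by Dehn twists~$T_\gamma$, and these act unipotently on~$H$. A \textit{genus~$1$ bounding pair map} is a product $T_\alpha T_\beta^{-1}$, where $\alpha$ and $\beta$ are nonseparating curves that form the boundary of an embedded two-holed torus. All such maps are conjugate in $\Mod(\Sigma_g^b)$. See~\cite{FM12} for these facts. We quote two results of Johnson.
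\begin{itemize}
\item[(J1)] The group $\I_g^b$ is generated by the genus~$1$ bounding pair maps~\cite{Joh79}, and it is finitely generated~\cite{Joh83}.
\item[(J2)] The group $\I_g^b/\K_g^b$ is free abelian. The Johnson homomorphism identifies it $\Mod(\Sigma_g^b)$-equivariantly with $\wedge^3H$ if $b=1$, and with a quotient of $\wedge^3H$ if $b=0$ \cite{Joh80,Joh85}.
\end{itemize}
The first half of (J1) is an ingredient in Johnson's proof of the second, so the proof in~\cite{Gai25} depends on all of these results too.

\subsection{Automorphisms of free groups}
Let $n\ge3$, and let $x_1,\ldots,x_n$ be a basis of~$F_n$. Let $v_1,\ldots,v_n$ be the corresponding basis of $H=F_n^{\ab}$, and $v_1^*,\ldots,v_n^*$ the dual basis. Automorphisms act on the left, and basis elements that are not mentioned in a formula are fixed. We quote the following.
\begin{itemize}
\item[(F1)] (Magnus~\cite{Mag35}) The group $\IA_n$ is generated by the automorphisms
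$$
K_{ij}\colon x_i\mapsto x_j^{-1}x_ix_j,\qquad K_{ijk}\colon x_i\mapsto x_i(x_j,x_k)\qquad(i,j,k\text{ distinct}).
$$
\item[(F2)] (See~\cite{For90}.) For $f\in\IA_n$, let $\tau(f)$ send $v_i$ to the class of $f(x_i)x_i^{-1}$ in $[F_n,F_n]/[F_n,[F_n,F_n]]=\wedge^2H$. Then $\tau$ induces an $\Aut(F_n)$-equivariant isomorphism of $\IA_n^{\ab}$ onto $\Hom(H,\wedge^2H)=H^*\otimes\wedge^2H$.
\end{itemize}
We also use the automorphism $K'_{ijk}\colon x_i\mapsto(x_j,x_k)x_i$ and the inner automorphism $C_k=\prod_{p\ne k}K_{pk}$, which sends every $x\in F_n$ to $x_k^{-1}xx_k$. With the notation $w^i_{jk}=v_i^*\otimes(v_j\wedge v_k)$, the definition of~$\tau$ gives
\begin{equation}\label{eq_values}
\tau(K_{ij})=w^i_{ij},\qquad \tau(K_{ijk})=\tau(K'_{ijk})=w^i_{jk},\qquad \tau(C_k)=\sum_{p\ne k}w^p_{pk}.
\end{equation}

\section{Proof of Theorem~\ref{thm_K}}\label{section_K}

Take $K=\K_g^b$, $T=\I_g^b$, and $\Gamma=\Mod(\Sigma_g^b)$. Dehn twists act unipotently on~$\wedge^3H$, so (i) and (ii) follow from (J1) and (J2). Let $N$ be given by Theorem~\ref{thm_gen}. By~(J1), the conjugates of any genus~$1$ bounding pair map generate~$T$, so each such map forms a spanning set by itself. Now let $\gamma$ be a separating curve. Since $g\ge3$, one side of~$\gamma$ has genus at least~$2$. That side contains a two-holed torus with nonseparating boundary curves, so it supports a genus~$1$ bounding pair map. This map commutes with~$T_\gamma$, whence $T_\gamma\in N$ by part~(2) of Theorem~\ref{thm_gen}. These twists generate~$K$, so $N=K$, and $K^{\ab}$ is finitely generated by part~(1).\qed

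\section{Proof of Theorem~\ref{thm_IA}}\label{section_IA}

Since $[\IO_n,\IO_n]$ is a quotient of $[\IA_n,\IA_n]$, it is enough to treat the latter. Take $T=\IA_n$ and $K=[T,T]$, and let $\Gamma$ be the preimage of $\SL_n(\Z)$ in $\Aut(F_n)$. The elementary matrices generate $\SL_n(\Z)$ and act unipotently on $H^*\otimes\wedge^2H$, so (i) and (ii) follow from (F1) and (F2).

\begin{lem}\label{lem_span}
For distinct $i,j,k$, the sets $\{K_{ik}\}$, $\{K_{ijk},C_k\}$, and $\{K'_{ijk},C_k\}$ are spanning.
\end{lem}

\begin{proof}
The space $A_\Q$ is spanned by two families of vectors, the $w^p_{pq}$ and the $w^p_{qr}$, where $p,q,r$ are distinct. Let $V\subset A_\Q$ be a $\Gamma$-invariant subspace. The signed permutation matrices in $\SL_n(\Z)$ act transitively on each family up to sign. So if $V$ contains one member of a family, it contains them all. The elementary matrix $t\colon v_q\mapsto v_q+v_p$ acts on~$H^*$ by $v_p^*\mapsto v_p^*-v_q^*$, and therefore
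$$
(t-1)w^q_{qr}=w^q_{pr},\qquad (t-1)w^p_{qr}=w^p_{pr}-w^q_{qr}-w^q_{pr}.
$$
If $V$ contains $w^i_{ik}$, the first formula shows that $V=A_\Q$. If $V$ contains $w^i_{jk}$, the second shows that the vectors $w^p_{pk}$ with $p\ne k$ are all congruent modulo~$V$. If $V$ also contains their sum~$\tau(C_k)$, then it contains $(n-1)w^i_{ik}$, and again $V=A_\Q$. In view of~\eqref{eq_values}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_IA}]
Let $N$ be given by Theorem~\ref{thm_gen}, and let a bar denote the image in~$T/N$. It suffices to show that $T/N$ is abelian, for then $N=K$. Let $G_i$ be the subgroup generated by those generators in~(F1) whose first index is~$i$. The groups $G_i$ generate~$T$. Fix distinct indices $i,j,k$.

\textsl{The group $\overline G_i$ is abelian.} As $u$ ranges over the words not involving~$x_i$, the automorphisms $x_i\mapsto ux_i$ form a subgroup $L\subset\Aut(F_n)$, and the automorphisms $x_i\mapsto x_iu$ form a subgroup~$R$. These subgroups commute with each other elementwise. They also commute with~$C_k$, since they fix~$x_k$. We have $G_i\subset LR$, $K'_{ijk}\in L$, and $K_{ijk}\in R$. So for $h\in G_i$, the commutator $(h,K_{ijk})$ lies in $R\cap K$. It thus commutes with the spanning set $\{K'_{ijk},C_k\}$, and hence belongs to~$N$. It follows that $\overline G_i$ centralizes the image of the spanning set $\{K_{ijk},C_k\}$. Therefore $\overline G_i$ is abelian.

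\textsl{The groups $\overline G_i$ and $\overline G_j$ commute.} By Lemma~\ref{lem_span} and Theorem~\ref{thm_gen}, the elements $\overline K_{ik}$ and $\overline K_{jk}$ have abelian centralizers. The first centralizer contains~$\overline G_i$. It also contains $\overline K_{jk}$, since $K_{ik}$ and $K_{jk}$ commute. Hence $\overline G_i$ lies in the second centralizer. So does~$\overline G_j$, and the two groups commute.
\end{proof}

\section{Concluding remarks}\label{section_remarks}

\begin{remark}
In Sections~\ref{section_K} and~\ref{section_IA}, some subgroup of finite index in~$A$ acts nilpotently on~$K^{\ab}$. Indeed, the proof of part~(2) of Theorem~\ref{thm_gen} uses only that $N$ is normal in~$\Gamma$ and that no nonzero element of $K/N$ has a finite $A$-orbit. Both properties still hold if $N/[K,K]$ is instead the largest submodule on which some subgroup of finite index acts nilpotently, and then again $N=K$. For~$\K_g^0$, this is a qualitative form of \cite[Theorem~E]{Gai25}. Our argument does not give the explicit subgroup or the bounds obtained there.
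\end{remark}

\begin{remark}
By Theorem~\ref{thm_IA}, $\IA_3$ has no nonabelian free quotient. In \cite[Section~7]{Gai25}, a conjecture of Chein is offered as evidence against finite generation of $[\IA_3,\IA_3]^{\ab}$: it would make the quotient of $\IA_3$ by the normal closure of the~$K_{ij}$ free of rank~$3$. The conjecture as stated there is therefore false. Gaifullin's theorem on~$\IO_3$ already implies this, because the normal closure contains all inner automorphisms.
\end{remark}

Our method does not decide whether the groups $\K_3^b$, $[\IA_3,\IA_3]$, and $[\IO_3,\IO_3]$ are themselves finitely generated.

\end{document}
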